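\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\0}{\mathbf 0}
\newcommand{\1}{\mathbf 1}
\newcommand{\2}{\mathbf 2}
\newcommand{\modal}{{\bigcirc}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\idd}{\mathsf{id}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\inc}{\mathsf{in}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\homm}{\mathsf{hom}}
\newcommand{\assoc}{\mathsf{assoc}}
\newcommand{\transp}{\mathsf{transp}}
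\newcommand{\natd}{\mathsf{nat}_{\mathit{dom}}}
\newcommand{\natc}{\mathsf{nat}_{\mathit{cod}}}
\newcommand{\Tel}{\mathsf{Tel}}
\newcommand{\Fix}{\mathsf{Fix}}
\newcommand{\Tri}{\mathsf{Tri}}
\newcommand{\Coc}{\mathsf{Coc}}
\DeclareMathOperator{\colim}{\mathsf{colim}}

\begin{document}

\title{On Left Adjoints Preserving Colimits without $2$-Coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hart proved in homotopy type theory that a left adjoint between wild categories preserves graph-indexed colimits if it is \emph{$2$-coherent}. We remove this hypothesis for the targets most used in synthetic homotopy theory: types, pointed types, every coslice of a universe, and their subcategories of $n$-types. If $L$ is any wild left adjoint from a wild bicategory into such a target, then $L(\colim F)$ is a colimit of $L(F)$, with the coprojections supplied by $L$. Only the paths witnessing that the cocone commutes have to be chosen anew. The proof recovers the missing naturality from univalence, by means of a shift automorphism of a large coproduct. We give counterexamples showing that the new choice of paths, a restriction on the target, and the pentagon identity in the source are each needed. As an application, smash products commute with colimits of pointed types.
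\end{abstract}

\maketitle

\section{Introduction}

In homotopy type theory (HoTT), adjunctions usually come as adjunctions between \emph{wild categories}: a family of equivalences of hom types, natural in each variable, with no laws relating the naturality witnesses. Hart~\cite{Hart} discovered that the theorem that \emph{left adjoints preserve colimits (LAPC)} can fail for such adjunctions. His main theorem restores it under a hypothesis called $2$-coherence, a hexagon relating the adjunction to the composition law of the left adjoint. Checking this hexagon can be hard. For the suspension it takes a higher form of Cavallo's trick, and for the smash product it is left open in~\cite{Hart}.

We show that, for left adjoints into coslices of a universe, the equivalence $L(\colim F)\simeq\colim L(F)$ requires no coherence of the adjunction or of the functors. We work in Book HoTT, without excluded middle, choice, or Whitehead's principle.

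\subsection{Motivation}

A cocone under a diagram $F$ has a tip $C$, \emph{legs} $r_i:F_i\to C$, and \emph{triangles}, namely paths $K_\gamma:r_j\circ F_\gamma=r_i$ indexed by the edges $\gamma:i\to j$. Given a functor $L$, the diagram $L(F)$, the object $L(C)$, and the legs $L(r_i)$ depend only on the action of $L$ on objects and morphisms. The induced triangles also depend on the composition law $L_\circ$, which a wild adjunction never mentions. Hart's counterexample~\cite[Example 5.6]{Hart} exploits this. It is an identity functor with a twisted composition law, so $L(C)$ is still a colimit of $L(F)$ and only the triangles are wrong.

This leaves open whether $L(C)$, with the legs $L(r_i)$, is always a colimit of $L(F)$ for \emph{some} triangles. If so, we say that $L$ \emph{preserves colimits up to triangles}. For ordinary categories this is the usual notion of preservation.

The usual chain of isomorphisms does give an equivalence
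\begin{equation}\label{eq:chain}
\homm(L(C),Y)\ \simeq\ \{\text{cocones under $L(F)$ on $Y$}\}
\end{equation}
for each $Y$. But \eqref{eq:chain} need not be natural in $Y$, so the Yoneda lemma does not apply. The obstacle is real: we will exhibit a left adjoint between wild bicategories for which $L(F)$ has no colimit at all.

\subsection{Contributions}

\subsubsection{LAPC without $2$-coherence (Sections~\ref{sec:rec} and~\ref{sec:main})}

Let $(A/\U)_\modal$ be the wild category of types under $A$ that are modal for a modality $\modal$. Our main result, Theorem~\ref{thm:main}, is as follows.

\begin{quote}\itshape
Let $\C$ be a wild category satisfying the pentagon identity, and let $\modal$ be an admissible modality. Every wild left adjoint $\C\to(A/\U)_\modal$ preserves colimits up to triangles.
\end{quote}

The admissible modalities (Definition~\ref{def:adm}) include the identity, all truncations, all lex modalities, and all modalities whose modal types are closed under sequential colimits. In particular, the target may be $\U$, $\U_\ast$, or any coslice $A/\U$.

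The proof combines two weak forms of naturality of \eqref{eq:chain}. The pentagon identity makes it natural up to a twist, and univalence makes it exactly natural with respect to equivalences. We apply the second fact to a coproduct of many copies of $Y$. This coproduct has a shift automorphism with so few fixed points that we can undo the twist.

\subsubsection{Sharpness (Section~\ref{sec:sharp})}

Three natural strengthenings of the theorem fail. First, the triangles cannot be taken to be those induced by $L_\circ$, even when the target is $\U$. Thus Hart's stricter conclusion does need a hypothesis. Second, the target cannot be an arbitrary univalent wild bicategory. Third, the pentagon identity cannot be omitted, because the resulting statement contradicts excluded middle.

\subsubsection{Smash products and higher groups (Section~\ref{sec:app})}

We deduce that smash products commute with colimits, using only the known smash-hom adjunction. We also extend the theorem to left adjoints into categories of higher groups.

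\section{Additional related work}

\subsection{Wild category theory}

The closest result is Hart's theorem~\cite[Theorem 5.4]{Hart}, whose framework we adopt. It applies to all wild categories and yields the induced triangles, at the price of $2$-coherence. Wild categories with a pentagon identity are studied in~\cite{CK,Chen,HF}. Hart and Favonia~\cite{HF} also consider a hexagon relating the two naturality witnesses of an adjunction. The twist in our Lemma~\ref{lem:twist} measures the failure of that hexagon. De Jong, Kraus, and Ljungstr\"om~\cite[Remark 3.2]{JKL} point out that a naive isomorphism of wild categories need not preserve associators. Example~\ref{ex:target} shows that it need not preserve the existence of colimits either.

\subsection{Naturality from symmetry}

It is well known that univalence makes constructions natural in equivalences. Full naturality can be obtained by adding parametricity to the type theory, as Cavallo and Harper do for the smash product~\cite{CH}. We assume no such principle. Our argument adapts two classical ideas. One is the Eilenberg swindle. The other, familiar from definable closure in model theory, is that an element fixed by enough automorphisms must lie in a small substructure.

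\section{Background on type theory}

\subsection{Type system}

We follow~\cite{Uni13} and fix a univalent universe $\U$ that contains $\N$ and is closed under pushouts. Paths are concatenated in diagrammatic order, and we use function extensionality silently. The \emph{join} $I\ast X$ is the pushout of $I\leftarrow I\times X\to X$. It is functorial in both arguments, and it is contractible if $I$ is.

A pointed type $(H,\xi_0)$ is \emph{homogeneous} if it comes with a pointed equivalence $(H,\xi_0)\simeq(H,\xi)$ for each $\xi:H$. Examples are $\2$, any identity type with a chosen element, and products of homogeneous types.

\subsection{Sequential colimits}

Consider a sequence of maps $a_n:A_n\to A_{n+1}$, with coprojections $\iota_n:A_n\to\colim_n A_n$. Write $a^k$ for a composite of $k$ transition maps. We use the following facts. For the first two, see Sojakova, van Doorn, and Rijke~\cite{SDR}.

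\begin{itemize}
\item[(S1)] The evident map $\colim_n A_{n+1}\to\colim_n A_n$ is an equivalence, with inverse induced by the $a_n$. If every $a_n$ is an equivalence, so is $\iota_0$.
\item[(S2)] Given families $B_n$ over $A_n$ and maps $B_n(x)\to B_{n+1}(a_n x)$, the colimit of the types $\sum_x B_n(x)$ is the total space of a family over $\colim_n A_n$ whose fiber at $\iota_n x$ is $\colim_k B_{n+k}(a^kx)$. Also,
\[(\iota_n x=\iota_n y)\simeq\colim_k(a^kx=a^ky).\]
In particular, sequential colimits commute with binary products and preserve truncation levels.
\item[(S3)] Sequential colimits commute with pushouts and with each other. This is the $3\times3$ lemma~\cite{LB}, since a sequential colimit is a pushout of sums.
\end{itemize}

For $f:X\to X$, define the \emph{telescope} and the type of \emph{fixed points} by
\[
\Tel(f)\coloneqq\colim\bigl(X\xrightarrow{f}X\xrightarrow{f}\cdots\bigr),
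\qquad
\Fix(f)\coloneqq\sum_{x:X}f(x)=x .
\]
For $f:X\to Y$ and $g:Y\to X$, we have
\begin{equation}\label{eq:roll}
\Tel(g\circ f)\simeq\Tel(f\circ g).
\end{equation}
Indeed, $f$ and $g$ induce maps between the two telescopes, and both composites are equivalences by (S1).

\begin{lem}\label{lem:fix}
If $\Tel(f)$ is contractible, then so is $\Fix(f)$.
\end{lem}
\begin{proof}
Define $\hat f:\Fix(f)\to\Fix(f)$ by $\hat f(x,q)\coloneqq(f(x),\ap_f(q))$. The transport of $\ap_f(q)$ along $q$ in the family $x\mapsto(f(x)=x)$ is $\ap_f(q)^{-1}\cdot\ap_f(q)\cdot q=q$. Hence $\hat f\sim\idd$, and $\Fix(f)\simeq\Tel(\hat f)$ by (S1).

By (S2), $\Tel(\hat f)$ is the total space of a family over $\Tel(f)$ whose fiber at $\iota_n x$ is
\[
\colim_k\bigl(f^{k+1}(x)=f^k(x)\bigr)\ \simeq\ \bigl(\iota_n f(x)=\iota_n x\bigr).
\]
The base and these fibers are contractible. Since contractibility is a proposition, all fibers are.
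\end{proof}

\subsection{Modalities}

Let $\modal$ be a modality on $\U$ with unit $\eta$~\cite{RSS}. We use that modal types are closed under $\Sigma$, that maps from $X$ to a modal type extend uniquely to $\modal X$, and that $\modal$ acts functorially on maps with $\eta$ natural. A modality is \emph{lex} if it preserves pullbacks.

\begin{defi}\label{def:adm}
A modality $\modal$ is \emph{admissible} if $\Fix(\modal f)$ is contractible for every $f:X\to X$ in $\U$ with contractible telescope.
\end{defi}

\begin{lem}
A modality is admissible if it is lex or if its modal types are closed under sequential colimits. In particular, the identity and all truncations are admissible.
\end{lem}
\begin{proof}
Let $\Tel(f)$ be contractible. The type $\Fix(f)$ is the pullback of $(f,\idd):X\to X\times X$ along the diagonal. If $\modal$ is lex, then $\Fix(\modal f)\simeq\modal\Fix(f)$, which is contractible by Lemma~\ref{lem:fix}.

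In the second case, $\Tel(\modal f)$ is modal. For modal $T$, precomposition with the map $\Tel(f)\to\Tel(\modal f)$ induced by $\eta$ is a limit of equivalences $(\modal X\to T)\simeq(X\to T)$, hence an equivalence. So $\Tel(\modal f)\simeq\modal\Tel(f)$ is contractible, and Lemma~\ref{lem:fix} applies to $\modal f$. Truncations fall under this case by (S2).
\end{proof}

\section{Wild category theory}

We use the definitions of~\cite[Sections 4 and 5]{Hart}. A \emph{wild category} has objects, hom types, identities, composition, unit laws, and paths $\assoc(h,g,f):(h\circ g)\circ f=h\circ(g\circ f)$. It satisfies the \emph{pentagon identity} if it is equipped with paths
\begin{multline*}
\ap_{-\circ f}(\assoc(k,h,g))\cdot\assoc(k,h\circ g,f)\cdot\ap_{k\circ-}(\assoc(h,g,f))\\
=\assoc(k\circ h,g,f)\cdot\assoc(k,h,g\circ f).
\end{multline*}
A \emph{wild bicategory} also has a triangle identity, which our theorem does not need. A \emph{wild functor} $L$ acts on objects and morphisms and has an identity law and a composition law $L_\circ(g,f):L(g)\circ L(f)=L(g\circ f)$.

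\begin{exa}
For $A:\U$, the objects of $A/\U$ are the \emph{$A$-types}: types $Y$ with a map $A\to Y$. A morphism $f:Y\to_A X$ is a function $|f|$ together with a homotopy making the triangle under $A$ commute. By path induction, any chain of morphisms may be assumed to have reflexivity as its homotopies. This gives the pentagon identity. We write $(A/\U)_\modal$ for the full subcategory of modal $A$-types.
\end{exa}

\begin{defi}
A \emph{wild adjunction} between $L:\C\to\D$ and $R:\D\to\C$ consists of equivalences $\psi:\homm_\D(L(X),Y)\simeq\homm_\C(X,R(Y))$ and paths
\begin{align*}
\natc(g,h)&:R(g)\circ\psi(h)=\psi(g\circ h),\\
\natd(f,h)&:\psi(h)\circ f=\psi(h\circ L(f)).
\end{align*}
\end{defi}

\subsection*{Cocones}

A \emph{graph} has a type $\Gamma_0:\U$ of vertices and types $\Gamma_1(i,j):\U$ of edges $\gamma:i\to j$. A \emph{diagram} $F$ in $\C$ consists of objects $F_i$ and morphisms $F_\gamma:F_i\to F_j$. For a family of legs $\ell_i:F_i\to Z$, put
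\[
\Tri(\ell)\coloneqq\prod_{i,j}\prod_{\gamma:i\to j}\ell_j\circ F_\gamma=\ell_i,
\qquad
\Coc_F(Z)\coloneqq\sum_\ell\Tri(\ell).
\]
By path induction, the transport of $T:\Tri(\ell)$ along $Q:\ell\sim\ell'$ is
\begin{equation}\label{eq:transp}
\gamma\ \mapsto\ \ap_{-\circ F_\gamma}(Q_j)^{-1}\cdot T_\gamma\cdot Q_i .
\end{equation}
A morphism $f:Z\to Z'$ acts on cocones by
\[
(f_*\ell)_i\coloneqq f\circ\ell_i,
\qquad
(f_*T)_\gamma\coloneqq\assoc(f,\ell_j,F_\gamma)\cdot\ap_{f\circ-}(T_\gamma).
\]
A cocone $\K:\Coc_F(C)$ is \emph{colimiting} if $f\mapsto f_*\K$ is an equivalence $\homm(C,Z)\to\Coc_F(Z)$ for every $Z$.

\begin{lem}\label{lem:pent}
Suppose that $\C$ satisfies the pentagon identity. Then the transport of $(f\circ h)_*T$ along the paths $\assoc(f,h,\ell_i)$ is $f_*h_*T$. In particular, $(f\circ h)_*\K=f_*h_*\K$ for every cocone $\K$.
\end{lem}
\begin{proof}
Naturality of the homotopy $\assoc(f,h,-)$ gives
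\[
\ap_{(f\circ h)\circ-}(T_\gamma)\cdot\assoc(f,h,\ell_i)
=\assoc(f,h,\ell_j\circ F_\gamma)\cdot\ap_{f\circ(h\circ-)}(T_\gamma).
\]
Substitute this into \eqref{eq:transp}. Both sides of the claim now end in $\ap_{f\circ(h\circ-)}(T_\gamma)$. What remains is the pentagon identity for $f,h,\ell_j,F_\gamma$.
\end{proof}

\begin{defi}
A functor $L$ \emph{preserves colimits up to triangles} if we have a function assigning to every diagram $F$ and every colimiting cocone $(r,K):\Coc_F(C)$ a family of paths
\[
K'_\gamma:L(r_j)\circ L(F_\gamma)=L(r_i)
\]
such that $(L(r),K'):\Coc_{L(F)}(L(C))$ is colimiting.
\end{defi}

Preservation in the sense of~\cite{Hart} prescribes $K'_\gamma\coloneqq L_\circ(r_j,F_\gamma)\cdot\ap_L(K_\gamma)$.

\section{A Yoneda lemma with twisted naturality}\label{sec:rec}

This section proves the substitute for the Yoneda lemma that we need. It does not involve adjunctions. Throughout, $\modal$ is an admissible modality.

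\subsection{Shift automorphisms}

We begin with the type of sequences that are eventually at the basepoint.

\begin{lem}\label{lem:stream}
For every pointed type $(H,\xi_0)$, there are a pointed type $(W,w_0)$ and a pointed equivalence $\kappa=(d,s):W\to H\times W$ such that $\Tel(s)$ is contractible.
\end{lem}
\begin{proof}
Let $H^0\coloneqq\1$ and $H^{n+1}\coloneqq H\times H^n$. Let $a_n:H^n\to H^{n+1}$ append $\xi_0$, that is, $a_0(\ast)\coloneqq(\xi_0,\ast)$ and $a_{n+1}\coloneqq\idd_H\times a_n$. Put $W\coloneqq\colim_nH^n$ and $w_0\coloneqq\iota_0(\ast)$. By (S2) and (S1), we have a pointed equivalence
\[
\kappa^{-1}:\ H\times W\ \simeq\ \colim_nH^{n+1}\ \simeq\ W .
\]
Define $s_n:H^n\to H^n$ by $s_0\coloneqq\idd$ and $s_{n+1}\coloneqq a_n\circ\pr_2$. The equations $\pr_2\circ a_n=s_n$ and $s_{n+1}\circ a_n=a_n\circ s_n$ hold by reflexivity after a case split on $n$. So the $s_n$ induce a map $s:W\to W$.

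On $\colim_nH^{n+1}$, the map $s$ is the map induced by $\pr_2$ followed by the map induced by the $a_n$. Hence $s\circ\kappa^{-1}\sim\pr_2$ by (S1), so $s$ is the second component of $\kappa$.

By \eqref{eq:roll}, $\Tel(s_{n+1})\simeq\Tel(s_n)$, so every $\Tel(s_n)$ is contractible. By (S3), so is $\Tel(s)\simeq\colim_n\Tel(s_n)$.
\end{proof}

Next we turn the one-sided shift $s$ into an automorphism.

\begin{lem}\label{lem:shift}
Let $(H,\xi_0)$ be homogeneous. There are a type $I$, a map $p:I\to H$, and points $i_\xi:I$ with $p(i_\xi)=\xi$ such that, for each $\xi:H$, we have
\begin{enumerate}
\item a pointed equivalence $(I,i_\xi)\simeq(I,i_{\xi_0})$;
\item a pointed self-equivalence $t_\xi$ of $(I,i_\xi)$ such that, for all $X:\U$, $\sigma:X\to X$, and $z:\modal(I\ast X)$, there is a function
\[
\bigl(\modal(t_\xi\ast\sigma)(z)=z\bigr)\ \to\ \bigl(\modal(p\ast\idd_X)(z)=\eta(\inl\,\xi)\bigr).
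\]
\end{enumerate}
\end{lem}
\begin{proof}
Take $W$ from Lemma~\ref{lem:stream}. Let $I\coloneqq(H\times W)\times W$, let $p$ be the projection to $H$, and let $i_\xi\coloneqq((\xi,w_0),w_0)$. Fix $\xi$, and let $a:(H,\xi_0)\simeq(H,\xi)$ be given by homogeneity. Then
\[
\beta\coloneqq\bigl((a\times\idd)\circ\kappa\bigr)\times\idd\ :\ (W\times W,(w_0,w_0))\to(I,i_\xi)
\]
is a pointed equivalence. Its domain does not depend on $\xi$, which proves (1).

Let $t(w,w')\coloneqq(s(w),\kappa^{-1}(d(w),w'))$. This moves the first entry of $w$ to the front of $w'$, and it is a pointed self-equivalence of $W\times W$. Put $t_\xi\coloneqq\beta\circ t\circ\beta^{-1}$ and $\rho\coloneqq\pr_1\circ\beta^{-1}$. Then
\[
\rho\circ t_\xi=s\circ\rho,
\qquad
p=a\circ d\circ\rho .
\]
By (S2) and (S3), $\Tel(s\ast\sigma)\simeq\Tel(s)\ast\Tel(\sigma)$, which is contractible. Since $\modal$ is admissible, $\Fix(\modal(s\ast\sigma))$ is contractible.

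One fixed point of $\modal(s\ast\sigma)$ is $\eta(\inl\,w_0)$. If $\modal(t_\xi\ast\sigma)$ fixes $z$, then $\modal(\rho\ast\idd)(z)$ is another. The two are therefore equal. Applying $\modal((a\circ d)\ast\idd)$ to this equality gives (2).
\end{proof}

\subsection{Copowers}

Fix $E:\U$. For a modal $E$-type $(Y,\epsilon)$ and a type $I:\U$, define
\[
I\otimes Y\coloneqq\sum_{y:Y}\modal\bigl(I\ast\fib_\epsilon(y)\bigr).
\]
This is a modal version of the fiberwise join~\cite{Rij}. It is a modal $E$-type via $x\mapsto(\epsilon(x),\eta(\inr(x,\refl)))$. For $i:I$, the function $y\mapsto(y,\eta(\inl\,i))$ and the path constructor of the join give a morphism $\inc_i:Y\to_EI\otimes Y$.

A function $a:I\to J$ induces $a\otimes Y:I\otimes Y\to_EJ\otimes Y$, which sends $(y,z)$ to $(y,\modal(a\ast\idd)(z))$. By naturality of $\eta$ and the $\beta$-rule of the join, $(a\otimes Y)\circ\inc_i=\inc_{a(i)}$ in $E/\U$.

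\begin{lem}\label{lem:copower}
For every modal $E$-type $X$, the map $g\mapsto(g\circ\inc_i)_{i:I}$ is an equivalence
\[(I\otimes Y\to_EX)\ \simeq\ \bigl(I\to(Y\to_EX)\bigr).\]
\end{lem}
\begin{proof}
As $X$ is modal, we may omit $\modal$ from the definition of $I\otimes Y$. Note that $\sum_y\fib_\epsilon(y)\simeq E$. So a function out of $\sum_yI\ast\fib_\epsilon(y)$ consists of functions $f_i:Y\to X$, a function $\epsilon':E\to X$, and homotopies $f_i\circ\epsilon\sim\epsilon'$. A morphism under $E$ adds a homotopy from $\epsilon'$ to the structure map of $X$. Contracting $\epsilon'$ with this homotopy leaves the family $(g\circ\inc_i)_i$.
\end{proof}

We write $[f]$ for the morphism corresponding to a family $f$.

\subsection{Recognizing an object}

\begin{thm}\label{thm:rec}
Let $M$ and $N$ be modal $E$-types. Suppose that we are given
\begin{itemize}
\item[(R1)] for each modal $E$-type $Y$, an equivalence $\theta_Y:(N\to_EY)\simeq(M\to_EY)$;
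\item[(R2)] for each morphism $g:Y\to_EX$ of modal $E$-types, a self-equivalence $\tau_g$ of $N\to_EX$ such that, for all $k:N\to_EY$,
\[|g\circ\theta_Y(k)|=|\theta_X(\tau_g(g\circ k))|;\]
\item[(R3)] a homogeneity structure on $N\to_EM$, pointed at $u_0\coloneqq\theta_M^{-1}(\idd_M)$.
\end{itemize}
Then we can construct $u:N\to_EM$ such that $|u|$ is an equivalence.
\end{thm}

The twists $\tau_g$ are subject to no laws, and (R2) concerns only underlying functions. The main step of the proof modifies $\theta$ so that a single twist serves a whole family of morphisms.

\begin{proof}
Apply Lemma~\ref{lem:shift} to $H\coloneqq(N\to_EM)\times\2$, pointed at $\xi_0\coloneqq(u_0,0)$. We obtain $I$, $p$, $i_\xi$, and $t_\xi$.

\smallskip
\emph{Step 1: symmetry.}
Let $Y$ be a modal $E$-type and let $k:N\to_EY$. For every pointed type $(J,j)$, define
\[
h^{J,j}\coloneqq|\theta_{J\otimes Y}(\inc_j\circ k)|\ :\ M\to J\otimes Y .
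\]
For every pointed equivalence $a:(J,j)\simeq(J',j')$, we have
\begin{equation}\label{eq:sym}
|a\otimes Y|\circ h^{J,j}=h^{J',j'} .
\end{equation}
Indeed, by univalence we may assume that $a$ is the identity.

Put $\theta'(k)\coloneqq\pr_1\circ h^{I,i_{\xi_0}}:M\to Y$. By \eqref{eq:sym} and Lemma~\ref{lem:shift}(1), $\pr_1\circ h^{I,i_\xi}=\theta'(k)$ for every $\xi$. We claim that
\begin{equation}\label{eq:support}
|p\otimes Y|\circ h^{I,i_\xi}=|\inc_\xi|\circ\theta'(k).
\end{equation}
Let $x:M$ and write $h^{I,i_\xi}(x)$ as $(y,z)$. Equation \eqref{eq:sym} for $t_\xi$ gives a path $(y,\modal(t_\xi\ast\idd)(z))=(y,z)$. Its first component is a loop at $y$. Let $\sigma$ be transport along this loop in the family $\fib_\epsilon$. Transport in the family $\modal(I\ast\fib_\epsilon(-))$ is then $\modal(\idd\ast\sigma)$, so the second component gives $\modal(t_\xi\ast\sigma)(z)=z$. By Lemma~\ref{lem:shift}(2), $\modal(p\ast\idd)(z)=\eta(\inl\,\xi)$. This proves \eqref{eq:support}.

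\smallskip
\emph{Step 2: one twist for a family.}
Let $X$ be a modal $E$-type and let $f:H\to(Y\to_EX)$. Put $g\coloneqq[f]\circ(p\otimes Y)$ and $\tau^f\coloneqq\tau_g$. We have $g\circ\inc_{i_\xi}=f_\xi$ in $E/\U$. So \eqref{eq:support} and (R2) give, for all $\xi$ and $k$,
\begin{equation}\label{eq:uniform}
|f_\xi|\circ\theta'(k)\ =\ |g|\circ h^{I,i_\xi}\ =\ |\theta_X(\tau^f(f_\xi\circ k))| .
\end{equation}
Here $\tau^f$ depends on neither $\xi$ nor $k$.

\smallskip
\emph{Step 3: cancellation.}
We claim that
\begin{equation}\label{eq:cancel}
\theta'(k)=\theta'(k')\quad\text{implies}\quad|k|=|k'| .
\end{equation}
Fix the underlying type of $Y$ and let its structure map $\epsilon$ vary. For the constant family at $\idd_Y$, equation \eqref{eq:uniform} reads $\theta'(k)=|\theta_{(Y,\epsilon)}(\tau^\epsilon(k))|$, where $\tau^\epsilon$ is an equivalence. So $(\epsilon,k)\mapsto\theta'(k)$ is homotopic to a composite of equivalences
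\[
\sum_{\epsilon}\bigl(N\to_E(Y,\epsilon)\bigr)\ \simeq\ \sum_{\epsilon}\bigl(M\to_E(Y,\epsilon)\bigr)\ \simeq\ (M\to Y).
\]
Hence $\theta'(k)=\theta'(k')$ gives $(\epsilon,k)=(\epsilon,k')$, and \eqref{eq:cancel} follows.

\smallskip
\emph{Step 4: the equivalence.}
Let $Y\coloneqq N\times N$, the product in $E/\U$. For $w:N\to_EN$, let $k_w\coloneqq\langle\idd_N,w\rangle$, so that $\pr_1\circ k_w=\idd_N$. We apply \eqref{eq:uniform} to three families.

First, let $f$ be constant at $\pr_1:Y\to_EN$, and put $v\coloneqq\theta_N(\tau^f(\idd_N)):M\to_EN$. Then $\pr_1\circ\theta'(k_w)=|v|$ for every $w$.

Second, fix $w$, and let $f_{(u,0)}\coloneqq\idd_Y$ and $f_{(u,1)}\coloneqq k_w\circ\pr_1$. In both cases $f_\xi\circ k_w=k_w$. So for $k\coloneqq k_w$, the right side of \eqref{eq:uniform} is the same at $(u_0,0)$ and $(u_0,1)$. Comparing the left sides gives
\begin{equation}\label{eq:graph}
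\theta'(k_w)=|k_w|\circ\pr_1\circ\theta'(k_w)=\langle|v|,|w\circ v|\rangle .
\end{equation}

Third, let $f_{(u,b)}\coloneqq u\circ\pr_1:Y\to_EM$ and take $k\coloneqq k_{\idd}$. Then $|u\circ v|=|\theta_M(\tau^f(u))|$ for every $u:N\to_EM$. Choose $u\coloneqq(\tau^f)^{-1}(u_0)$. It satisfies $|u\circ v|=\idd_M$.

Finally, let $w\coloneqq v\circ u$. Then $|w\circ v|=|v|$, so $\theta'(k_w)=\theta'(k_{\idd})$ by \eqref{eq:graph}. By \eqref{eq:cancel}, $|k_w|=|k_{\idd}|$. Taking second components gives $|v\circ u|=\idd_N$.
\end{proof}

\section{Proving \emph{LAPC} without $2$-coherence}\label{sec:main}

Let $\C$ satisfy the pentagon identity, and let $L:\C\to\D$ be a wild left adjoint, with data $(R,\psi,\natc,\natd)$. Let $\K\coloneqq(r,K):\Coc_F(C)$ be colimiting. Write $G\coloneqq L(F)$ and $M\coloneqq L(C)$.

\subsection{The twist}

For now, $\D$ is any wild category. Define $\Psi:\Coc_G(Y)\to\Coc_F(R(Y))$ by
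\[
\Psi(\ell,T)\coloneqq\bigl(i\mapsto\psi(\ell_i),\ \ \gamma\mapsto\natd(F_\gamma,\ell_j)\cdot\ap_\psi(T_\gamma)\bigr).
\]
It is an equivalence on legs and a fiberwise equivalence on triangles. We obtain the equivalence \eqref{eq:chain}:
\[
\zeta:\homm_\D(M,Y)\simeq\Coc_G(Y),
\qquad
\zeta(h)\coloneqq\Psi^{-1}(\psi(h)_*\K).
\]
Since $\psi(h)\circ r_i=\psi(h\circ L(r_i))$, the legs of $\zeta(h)$ are equal to $h\circ L(r_i)$.

\begin{lem}\label{lem:twist}
For all $g:\homm_\D(Y,X)$ and all legs $\ell$ from $G$ to $Y$, there is a self-equivalence $c_{g,\ell}$ of $\Tri(g_*\ell)$ such that, for all $T:\Tri(\ell)$,
\[
g\circ\zeta^{-1}(\ell,T)=\zeta^{-1}\bigl(g_*\ell,\ c_{g,\ell}(g_*T)\bigr).
\]
\end{lem}
\begin{proof}
Let $Q_i\coloneqq\natc(g,\ell_i)$. Naturality of the homotopy $\natc(g,-)$ gives
\[
\ap_{R(g)\circ\psi(-)}(T_\gamma)\cdot Q_i=\natc(g,\ell_j\circ G_\gamma)\cdot\ap_\psi(\ap_{g\circ-}(T_\gamma)).
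\]
So by \eqref{eq:transp}, transporting the triangles of $R(g)_*\Psi(\ell,T)$ along $Q$ yields $q_\gamma\cdot\ap_\psi(\ap_{g\circ-}(T_\gamma))$, where
\begin{align*}
q_\gamma\coloneqq{}&\ap_{-\circ F_\gamma}(Q_j)^{-1}\cdot\assoc(R(g),\psi(\ell_j),F_\gamma)\\
&\cdot\ap_{R(g)\circ-}(\natd(F_\gamma,\ell_j))\cdot\natc(g,\ell_j\circ G_\gamma).
\end{align*}
The path $q_\gamma$ does not depend on $T$. As $\ap_\psi$ is an equivalence, there is a unique loop $\lambda_\gamma$ at $(g\circ\ell_j)\circ G_\gamma$ with
\[
\natd(F_\gamma,g\circ\ell_j)\cdot\ap_\psi\bigl(\lambda_\gamma\cdot\assoc(g,\ell_j,G_\gamma)\bigr)=q_\gamma .
\]
Put $c_{g,\ell}(S)_\gamma\coloneqq\lambda_\gamma\cdot S_\gamma$. By construction,
\[
R(g)_*\Psi(\ell,T)=\Psi\bigl(g_*\ell,\ c_{g,\ell}(g_*T)\bigr).
\]
Now let $h\coloneqq\zeta^{-1}(\ell,T)$. By $\natc$ and Lemma~\ref{lem:pent},
\[
\psi(g\circ h)_*\K=(R(g)\circ\psi(h))_*\K=R(g)_*\psi(h)_*\K=R(g)_*\Psi(\ell,T).
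\]
The last two displays give $\zeta(g\circ h)=(g_*\ell,c_{g,\ell}(g_*T))$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $\C$ be a wild category satisfying the pentagon identity, let $A:\U$, and let $\modal$ be an admissible modality. Every wild left adjoint $L:\C\to(A/\U)_\modal$ preserves colimits up to triangles.
\end{thm}
\begin{proof}
Keep the notation above. The wild category $(A/\U)_\modal$ has all graph-indexed colimits~\cite[Corollary 7.3]{Hart}. Let $N$ be a colimit of $G$. We will apply Theorem~\ref{thm:rec} to $M$ and $N$, regarded as types under the coproduct of the $G_i$.

\smallskip
\emph{Markings.}
A \emph{marking} $\mu=(b,\ell)$ of a type $Y$ is a map $b:A\to Y$ together with legs $\ell_i:G_i\to_A(Y,b)$. Write $\Tri(\mu)$ for $\Tri(\ell)$. A function $g:Y\to X$ determines the morphism $(g,\refl):(Y,b)\to_A(X,g\circ b)$, and so it acts on markings and triangles.

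The associator of $A/\U$ gives paths $\alpha(g,k,\mu):(g\circ k)_*\mu=g_*k_*\mu$. For composable functions $g,k,e$, we have
\begin{gather}
\alpha(g\circ k,e,\mu)\cdot\alpha(g,k,e_*\mu)=\alpha(g,k\circ e,\mu)\cdot\ap_{g_*}(\alpha(k,e,\mu)),\label{eq:a}\\
\transp\bigl(\alpha(g,k,\mu),(g\circ k)_*T\bigr)=g_*k_*T .\label{eq:b}
\end{gather}
Equation \eqref{eq:a} is the pentagon identity of $A/\U$. Its fifth side is trivial because $g$, $k$, and $e$ carry reflexivity homotopies. Equation \eqref{eq:b} is Lemma~\ref{lem:pent} for $A/\U$.

Let $E$ be the coproduct of the $G_i$ in $A/\U$, that is, the pushout of $A\leftarrow\Gamma_0\times A\to\sum_iG_i$. Let $\mu_E$ be its marking. Summing its universal property over all $b:A\to Y$ shows that $\epsilon\mapsto\epsilon_*\mu_E$ is an equivalence from $E\to Y$ to the type of markings of $Y$.

We may therefore assume that the colimiting cocone on $N$ has the form $(e_*\mu_E,T_N)$ for a function $e:E\to N$. Likewise, the marking $\mu_M$ of $M$ given by the $L(r_i)$ equals $m_*\mu_E$ for a function $m:E\to M$. Thus $(N,e)$ and $(M,m)$ are modal $E$-types.

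\smallskip
\emph{Condition (R1).}
Let $Y$ be a modal type. Summing over $b:A\to Y$ again, the universal property of $N$ and the map $\zeta$ give equivalences
\[
(N\to Y)\xrightarrow{\ \omega\ }\sum_\mu\Tri(\mu)\xleftarrow{\ \zeta\ }(M\to Y),
\qquad
\omega(k)\coloneqq(k_*e_*\mu_E,\ k_*T_N).
\]
The marking of $\zeta(h)$ equals $h_*\mu_M$. So $\Theta\coloneqq\zeta^{-1}\circ\omega$ satisfies $(\Theta(k)\circ m)_*\mu_E=(k\circ e)_*\mu_E$, and hence $\Theta(k)\circ m=k\circ e$. Passing to fibers over $\epsilon:E\to Y$ gives equivalences $\theta_{(Y,\epsilon)}$ as in (R1), with $|\theta(k)|=\Theta(|k|)$.

\smallskip
\emph{Condition (R3).}
Define $\varphi_\epsilon:(N\to_E(Y,\epsilon))\to\Tri(\epsilon_*\mu_E)$ by path induction:
\[
\varphi_{k\circ e}(k,\refl)\coloneqq\transp\bigl(\alpha(k,e,\mu_E)^{-1},k_*T_N\bigr).
\]
Then $\omega(|k|)=(\epsilon_*\mu_E,\varphi_\epsilon(k))$. Since $\omega$ and $\epsilon\mapsto\epsilon_*\mu_E$ are equivalences, so is each $\varphi_\epsilon$. In particular, $(N\to_EM)\simeq\Tri(m_*\mu_E)$. By function extensionality, the latter is equivalent to an identity type, so it is homogeneous at any of its elements.

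\smallskip
\emph{Condition (R2).}
By path induction, it suffices to treat a morphism of the form $(g,\refl):(Y,\epsilon)\to_E(X,g\circ\epsilon)$. Put $\mu\coloneqq\epsilon_*\mu_E$ and
\[
\chi\coloneqq\transp(\alpha(g,\epsilon,\mu_E),-)\circ\varphi_{g\circ\epsilon}\ :\ (N\to_EX)\simeq\Tri(g_*\mu).
\]
Then $\omega(|x|)=(g_*\mu,\chi(x))$ for all $x:N\to_EX$. We claim that
\begin{equation}\label{eq:chi}
\chi(g\circ k)=g_*\varphi_\epsilon(k)\qquad\text{for all }k:N\to_EY .
\end{equation}
By path induction, let the morphism be $(k,\refl)$, with $\epsilon\equiv k\circ e$. The left side of \eqref{eq:chi} is the transport of $(g\circ k)_*T_N$ along
\[
\alpha(g\circ k,e,\mu_E)^{-1}\cdot\alpha(g,k\circ e,\mu_E).
\]
By \eqref{eq:b}, and since $g_*$ commutes with transport, the right side is the transport of the same element along
\[
\alpha(g,k,e_*\mu_E)\cdot\ap_{g_*}(\alpha(k,e,\mu_E))^{-1}.
\]
These two paths agree by \eqref{eq:a}, which proves \eqref{eq:chi}.

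Let $c$ be the equivalence that Lemma~\ref{lem:twist} assigns to $(g,\refl)$ and the legs of $\mu$. Put $\tau_g\coloneqq\chi^{-1}\circ c\circ\chi$. Then
\begin{align*}
g\circ|\theta(k)|
&=g\circ\zeta^{-1}(\mu,\varphi_\epsilon(k))\\
&=\zeta^{-1}\bigl(g_*\mu,\ c(g_*\varphi_\epsilon(k))\bigr)&&\text{by Lemma~\ref{lem:twist}}\\
&=\zeta^{-1}\bigl(g_*\mu,\ \chi(\tau_g(g\circ k))\bigr)&&\text{by \eqref{eq:chi}}\\
&=|\theta(\tau_g(g\circ k))| .
\end{align*}

\smallskip
\emph{Conclusion.}
Theorem~\ref{thm:rec} and univalence give a path $(N,e)=(M,m)$. Transport $T_N$, together with its colimiting property, along this path and then along $m_*\mu_E=\mu_M$. The result is a colimiting cocone on $L(C)$ with legs $L(r_i)$.
\end{proof}

The proof never uses the composition or identity laws of $L$ and $R$.

\subsection{Counterexamples}\label{sec:sharp}

Our three examples extend one small category. Let $J'$ be an inhabited set and let $J\coloneqq\{0\}+J'$. Let $\mathcal P$ have objects $a,b,c$ and the following non-identity morphisms:
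\[
j:a\to b\ \ (j:J),\qquad r:b\to c,\qquad r':a\to c,
\]
with $r\circ j\coloneqq r'$. Let $F$ be the diagram formed by the parallel arrows $j$. There is no cocone under $F$ on $a$ or on $b$. There is exactly one cocone $\K$ on $c$, and it is colimiting in $\mathcal P$.

Now let $(M,m_0)$ be a pointed modal type. Suppose that each function $h$ from $M$ to a modal type is assigned loops $\beta_j(h)$ at $h(m_0)$, for $j:J'$. Put $\beta_0(h)\coloneqq\refl$. We form a wild category $\C_\beta$ containing $\mathcal P$ and $\U_\modal$, and a functor $L:\C_\beta\to\U_\modal$, as follows.
\begin{itemize}
\item Put $L(a)\coloneqq L(b)\coloneqq\1$ and $L(c)\coloneqq M$. Let $L(j)$ be the identity, and let $L(r)$ and $L(r')$ be constant at $m_0$. On $\U_\modal$, let $L$ be the identity.
\item For every object $x$ and modal type $Y$, put $\homm(x,Y)\coloneqq(L(x)\to Y)$, and let $L$ act as the identity on this type. The composite of such an $h$ with $f$ is the function $h\circ L(f)$. There are no morphisms from $\U_\modal$ to $\mathcal P$.
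\item All unit, associativity, and functor laws are reflexivity after case analysis, except that $\assoc(h,r,j)\coloneqq\beta_j(h)$ for $h:c\to Y$.
\end{itemize}
Then $L$ is left adjoint to the inclusion of $\U_\modal$, with $\psi$ the identity. The cocones under $F$ on $Y$, and also those under $L(F)$, form the type
\[
\sum_{y,y':Y}(J\to y=y')\ \simeq\ \sum_{y:Y}(J'\to y=y).
\]
So $\K$ is colimiting in $\C_\beta$ exactly when, for every modal $Y$, the following map is an equivalence:
\begin{equation}\label{eq:crit}
(M\to Y)\to\sum_{y:Y}(J'\to y=y),
\qquad
h\mapsto\bigl(h(m_0),(\beta_j(h))_{j:J'}\bigr).
\end{equation}

\begin{exa}[The triangles must be chosen anew]\label{ex:tri}
This adapts \cite[Example 5.6]{Hart} to the target $\U$. Let $\modal$ be the identity, $J'\coloneqq\{1\}$, $M\coloneqq S^1$, and $\beta_1(h)\coloneqq\ap_h(\mathsf{loop})$. Then \eqref{eq:crit} is an equivalence by the universal property of the circle.

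The category $\C_\beta$ satisfies the pentagon identity. Indeed, a pentagon involving $\beta$ either contains an identity morphism of $\mathcal P$ and reads $\beta_j(h)=\beta_j(h)$, or reads $\ap_g(\beta_j(h))=\beta_j(g\circ h)$. However, the triangles induced by $L_\circ$ are trivial. No map out of $S^1$ carries them to the cocone $(\mathsf{base},\mathsf{loop})$, so the induced cocone is not colimiting.
\end{exa}

\begin{exa}[The target cannot be arbitrary]\label{ex:target}
Let $J'\coloneqq\{1\}$. Add to $\mathcal P$ an object $d$, whose only outgoing morphism is its identity, with
\[
\homm(a,d)\coloneqq S^1,\qquad\homm(b,d)\coloneqq\1,\qquad\homm(c,d)\coloneqq\Omega S^1 .
\]
Every composite $a\to d$ of two non-identity morphisms is $\mathsf{base}$. Let $\D$ be the resulting wild category with trivial associators. Let $\C$ be the same, except that $\assoc(h,r,1)\coloneqq h$ for $h:c\to d$.

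Any four composable morphisms include an identity, and associators involving an identity are trivial. So $\C$ and $\D$ are wild bicategories. They are also univalent. The identity $L:\C\to\D$ is a wild left adjoint.

The cocones under $F$ on $d$ form the type $\sum_{x:S^1}(\mathsf{base}=x)^2\simeq\Omega S^1$. Under this equivalence, $h\mapsto h_*\K$ is the identity in $\C$, so $\K$ is colimiting in $\C$. In $\D$ the same map is constant, so the only cocone on $c$ is not colimiting. There are no cocones on $a$ or $b$. Nor can $d$ be a colimit, as it has no morphism to $c$. Thus $L(F)$ has no colimit.
\end{exa}

\begin{exa}[The pentagon identity cannot be omitted]\label{ex:pent}
Assume excluded middle. Let $\modal$ be $1$-truncation, let $J'\coloneqq\N$, and let $\Phi$ be the free group on $\N$. Let $M$ be the Eilenberg--MacLane space $K(\Phi\ast\Z/2,1)$ of the free product. For a $1$-type $Y$, write $\pi_y$ for the group $y=y$. Then
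\[
(M\to Y)\ \simeq\ \sum_{y:Y}\pi_y^{\N}\times\{x:\pi_y\mid x^2=1\},
\]
with first component $h\mapsto h(m_0)$.

The sets $\pi_y^{\N}\times\{x\mid x^2=1\}$ and $\pi_y^{\N}$ inject into each other: prepend $x$ to the sequence in one direction, and take $x\coloneqq1$ in the other. The Schr\"oder--Bernstein construction~\cite[Section 10.2]{Uni13} gives a bijection between them, as a function of $(Y,y)$. Use it to define $\beta$. Then \eqref{eq:crit} is an equivalence, so $\K$ is colimiting in $\C_\beta$.

The colimit of $L(F)$ among $1$-types is $K(\Phi,1)$. It is not equivalent to $L(c)\equiv M$, because $\Phi$ is torsion-free. Excluded middle holds in the simplicial model~\cite{KL}, so Theorem~\ref{thm:main} is unprovable without the pentagon identity.
\end{exa}

\section{Smash products and higher groups}\label{sec:app}

Every full subcategory of a coslice satisfies the pentagon identity. So Theorem~\ref{thm:main} applies, with nothing to check, to every wild left adjoint $A/\U\to B/\U$. On pointed types, this covers the suspension and the join, for which Hart verified $2$-coherence. It also covers the smash product.

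\begin{cor}
Let $X$ be a pointed type and let $F$ be a graph-indexed diagram in $\U_\ast$, with colimit coprojections $r_i$. There is a pointed equivalence
\[
\colim_i(F_i\wedge X)\ \simeq\ (\colim_iF_i)\wedge X
\]
whose composite with the $i$th coprojection is $r_i\wedge X$.
\end{cor}
\begin{proof}
Van Doorn~\cite[Theorem 4.3.28]{vD} constructs an equivalence
\[
(Z\wedge X\to_\ast Y)\ \simeq\ \bigl(Z\to_\ast(X\to_\ast Y)\bigr)
\]
that is natural in $Z$ and $Y$. This is a wild adjunction. Apply Theorem~\ref{thm:main} with $A\coloneqq\1$ and the identity modality, and use the uniqueness of colimits in $\U_\ast$.
\end{proof}

\begin{cor}
Let $\C$ and $\modal$ be as in Theorem~\ref{thm:main}. Let $\D$ be a full subcategory of $(A/\U)_\modal$ whose inclusion is a wild left adjoint. Then every wild left adjoint $\C\to\D$ preserves colimits up to triangles.
\end{cor}
\begin{proof}
Wild adjunctions compose, so Theorem~\ref{thm:main} applies to $\C\to\D\to(A/\U)_\modal$. A colimiting cocone that lies in a full subcategory is colimiting there.
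\end{proof}

For example, the pointed $k$-connected types form such a subcategory of the pointed types, with the $k$-connected cover as right adjoint. The same holds among pointed $n$-types. So the corollary applies to left adjoints into the categories of higher groups of~\cite{BDR} with finitely many deloopings.

\section{Conclusion and future work}

We proved that a wild left adjoint from a wild bicategory into a coslice of a universe, or into its modal types for an admissible modality, sends colimits to colimits with the expected legs. For these targets, $2$-coherence serves only to identify the triangles. We also showed that the statement with no hypotheses is false, and that none of its three qualifications can simply be deleted. Our proofs have not been formalized.

Several questions remain open. We do not know whether every modality is admissible, or whether Theorem~\ref{thm:main} holds for every cocomplete univalent wild bicategory as target. Example~\ref{ex:pent} uses $1$-types, so it does not decide whether the pentagon identity is needed when the target is $\U$ itself. Finally, our triangles are built separately for each colimit. We do not show that they come from a single composition law for $L$, and in particular we do not show that the usual composition law of the smash product is $2$-coherent.

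\begin{thebibliography}{99}

\bibitem{BDR} U.~Buchholtz, F.~van Doorn, and E.~Rijke. Higher groups in homotopy type theory. In \emph{LICS 2018}.

\bibitem{CK} P.~Capriotti and N.~Kraus. Univalent higher categories via complete semi-Segal types. \emph{Proc. ACM Program. Lang.} 2 (POPL), 2018.

\bibitem{CH} E.~Cavallo and R.~Harper. Parametric cubical type theory. arXiv:1901.00489, 2019.

\bibitem{Chen} J.~Chen. 2-coherent internal models of homotopical type theory. arXiv:2503.05790, 2025.

\bibitem{vD} F.~van Doorn. \emph{On the Formalization of Higher Inductive Types and Synthetic Homotopy Theory}. PhD thesis, Carnegie Mellon University, 2018. arXiv:1808.10690.

\bibitem{Hart} P.~Hart. On left adjoints preserving colimits in homotopy type theory. arXiv:2608.28473, 2026. Extended version of a paper in \emph{CSL 2026}.

\bibitem{HF} P.~Hart and K.-B.~Hou (Favonia). Coslice colimits in homotopy type theory. arXiv:2411.15103. Short version in \emph{CSL 2025}.

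\bibitem{JKL} T.~de Jong, N.~Kraus, and A.~Ljungstr\"om. The Leibniz adjunction in homotopy type theory, with an application to simplicial type theory. arXiv:2601.21843, 2026.

\bibitem{KL} K.~Kapulkin and P.~L.~Lumsdaine. The law of excluded middle in the simplicial model of type theory. \emph{Theory Appl. Categ.} 35, 2020.

\bibitem{LB} D.~R.~Licata and G.~Brunerie. A cubical approach to synthetic homotopy theory. In \emph{LICS 2015}.

\bibitem{Rij} E.~Rijke. The join construction. arXiv:1701.07538, 2017.

\bibitem{RSS} E.~Rijke, M.~Shulman, and B.~Spitters. Modalities in homotopy type theory. \emph{Log. Methods Comput. Sci.} 16(1), 2020.

\bibitem{SDR} K.~Sojakova, F.~van Doorn, and E.~Rijke. Sequential colimits in homotopy type theory. In \emph{LICS 2020}, pages 845--858.

\bibitem{Uni13} The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}. Institute for Advanced Study, 2013.

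\end{thebibliography}

\end{document}
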